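\documentclass[aps,pra,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Stability of Spin Polarized Fermi Gases with Rashba Spin-Orbit Coupling throughout the BCS-BEC Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a three dimensional spin polarized Fermi gas with Rashba spin-orbit coupling (SOC) of strength $\lambda$, using the gap and number equations common to mean field theory and $G_0G$ pair fluctuation theory. We prove that for $\lambda\ge2v_F$ there is no phase separation at any scattering length, polarization or temperature. The gap is unique, it is the global minimizer of the thermodynamic potential, and the mean field superfluid density of the paired state is positive in all directions. The main step holds for arbitrary $\lambda$: the potential is strictly convex in the squared gap whenever the average chemical potential $\mu$ and the Zeeman field $h$ obey $\mu\le-(\sqrt3/2)|h|$. The constant $\sqrt3/2$ cannot be lowered to $3/4$.
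\end{abstract}
\maketitle

\section{Introduction}

Near a Feshbach resonance, a two-component Fermi gas can be tuned from a BCS superfluid to a Bose-Einstein condensate (BEC) of molecules. When the two populations differ, the uniform polarized superfluid, or Sarma state \cite{Sarma}, is unstable over much of this crossover. The thermodynamic potential develops two minima and the gas phase separates \cite{SR,Parish}. Pairing at finite momentum, in the Larkin-Ovchinnikov-Fulde-Ferrell (LOFF) state, is a further competitor. The imbalanced gap equation was analyzed rigorously in \cite{FHS}. Lemm and Roos \cite{LR} recently proved that the transition is first order at small imbalance and low temperature.

Rashba spin-orbit coupling (SOC) changes this picture. It allows pairing within one helicity band \cite{GR} and enhances the density of states at low energy \cite{VZS}. Iskin and Suba\c{s}\i{} \cite{IS} found from the curvature of the potential that SOC shrinks the phase separated region at zero temperature. Yi and Guo \cite{YG} noted that a curvature test admits metastable solutions. Minimizing the potential directly, they found that two different superfluids can also coexist. Liao, Yi-Xiang and Liu \cite{Liao} followed the disappearance of phase separation at finite temperature. The superfluid density was computed in \cite{ZZ,HH}.

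Non-condensed pairs were included through the $G_0G$ theory in \cite{HHHL,Zheng}, and at fixed population imbalance by Wang and He \cite{WH}. From the absence of re-entrant $T_c$ curves, Wang and He concluded that SOC stabilizes the polarized superfluid over a large part of the parameter space.

These conclusions about stability rest on numerical solutions at selected parameters. They leave open whether one finite SOC strength works for all scattering lengths $a$, polarizations $P$ and temperatures $T$. This is not obvious, because the Zeeman field needed to reach $P\to1$ eventually exceeds any fixed SOC energy. Here we show analytically that $\lambda\ge2v_F$ is enough. We establish both standard stability conditions \cite{Pao,Chen}, a positive number susceptibility and a positive superfluid density, and we also exclude metastable solutions.

Section \ref{mf} collects the equations. Section \ref{curv} proves the convexity of the potential, and section \ref{stiff} treats the superfluid density. In section \ref{res} we pass to fixed density and obtain the main result. Section \ref{con} is a summary.

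\section{Mean field theory and pair fluctuations}
\label{mf}

We set $\hbar=k_B=2m=1$, so that $v_F=2k_F$ with $k_F^3=3\pi^2n$. The single particle Hamiltonian is $\xi-h\sigma_z+\lambda(k_x\sigma_x+k_y\sigma_y)$, where $\xi=k^2-\mu$. The contact attraction is fixed by $1/g=1/(8\pi a)-\sum_\bk1/(2k^2)$. With $x=\Delta^2$, $s=\lambda k_\perp$ and $\eta^2=s^2+h^2$, the potential per volume is \cite{IS}
\begin{align}
\Omega&=-\frac xg+\sum_\bk\Big[\xi-T\sum_{\alpha=\pm}\ln\Big(2\cosh\frac{E_\alpha}{2T}\Big)\Big],\\
E_\pm^2&=\xi^2+x+\eta^2\pm2\sqrt{\xi^2\eta^2+xh^2}.
\end{align}
At fixed $x$ it is concave in $(\mu,h)$, strictly so for $T>0$. It is even in $h$, and we take $h\ge0$ in all estimates. We denote its partial derivatives by subscripts. A \emph{solution} is a triple $(\mu,h,x)$ with
\begin{equation}
n=-\Omega_\mu,\qquad Pn=-\Omega_h,\qquad \Omega_x=0\quad(\text{or } x=0,\ \Omega_x\ge0).
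\label{sol}
\end{equation}

In the $G_0G$ theory of \cite{WH}, the same equations hold for $T\le T_c$, with $x=\Delta_{sc}^2+\Delta_{pg}^2$ the sum of the condensate and pseudogap parts. A separate equation then divides $x$ between the two. Statements about Eq.~(\ref{sol}) therefore apply to the total gap of that theory.

Let $\omega$ run over all fermionic Matsubara frequencies, and write $\sum_K=T\sum_\omega\sum_\bk$. The determinant of the inverse Nambu Green's function is
\begin{equation}
D=(\omega^2+E_+^2)(\omega^2+E_-^2)=B^2+c^2+\zeta=V^2+4\omega^2\eta^2+4s^2x,
\label{D}
\end{equation}
where
\begin{equation}
B=\omega^2+\xi^2+s^2+x-h^2,\quad V=B-2s^2,\quad c=2h\omega,\quad \zeta=4s^2(h^2-\xi^2).
\end{equation}
Differentiating $\ln D$ gives $\Omega_x=-1/g-\sum_KB/D$ and
\begin{align}
\Omega_{xx}&=\sum_KC,\qquad C=\frac{2B^2}{D^2}-\frac1D=\frac{B^2-c^2-\zeta}{D^2},\label{C}\\
n&=\sum_\bk n_\bk,\qquad n_\bk=1-2\xi\,T\sum_\omega\frac VD.\label{nk}
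\end{align}
Neither expression contains $a$. For this reason one estimate can cover the whole crossover.

For $h>0$ we also use $e^2=\xi^2\eta^2/h^2+x$, $e_\pm=e\pm h$ and $d^2=\zeta/4h^2$, where $d^2$ may be negative. Then
\begin{equation}
E_\pm^2=e_\pm^2+d^2,\qquad B=\omega^2+d^2+e^2-h^2,\qquad
\frac BD=\frac1{2e}\sum_\alpha\frac{e_\alpha}{\omega^2+E_\alpha^2}.
\label{pf}
\end{equation}

\section{Convexity of the thermodynamic potential}
\label{curv}

We now show that, for any $\lambda$, $a$, $x\ge0$ and $T>0$,
\begin{equation}
\mu\le-\frac{\sqrt3}2h\quad\Longrightarrow\quad\Omega_{xx}>0.
\label{convex}
\end{equation}
For $h=0$, Eq.~(\ref{C}) gives $C>0$ directly. We therefore assume $h>0$ and $w\equiv-\mu\ge\sqrt3h/2$.

In two cases $C$ is non-negative everywhere, and positive at large $k$.

(i) Suppose $e^2\ge2h^2$, and put $z=\omega^2+d^2$. The numerator of $C$ is $B^2-4h^2z$. It is non-negative for $z\le0$, and it is at least $(z-h^2)^2$ for $z>0$. Since $e^2\ge w^2+x$, this settles $x+w^2\ge2h^2$.

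(ii) With $y^2=\omega^2+s^2$ we have $B\ge y^2-h^2/4$ and $c^2+\zeta\le4h^2y^2$. Hence $C\ge0$ for $|\omega|\ge(1+\sqrt5/2)h$. This settles $T\ge0.675h$.

In the remaining range $C$ takes both signs. Our strategy is to subtract a total derivative along each ray in momentum space, chosen so that the remainder can be compared with a gas without SOC.

Fix the polar angle $\theta$ of $\bk$, and set
\begin{equation}
t=k^2,\qquad \gamma=\lambda^2\sin^2\theta,\qquad \nu=w+\gamma/2.
\end{equation}
Then $\xi=t+w$ and $s^2=\gamma t$. The sum $\sum_\bk$ is the angular average of $(4\pi^2)^{-1}\int_0^\infty\sqrt t\,dt$. A prime denotes $d/dt$, so that $B'=2(t+\nu)$. For $p=1/2$ or $3/2$ define
\begin{equation}
\rho=\frac{t^p}{B'},\qquad S=-\frac{\rho\zeta'}{B'}=\frac{\gamma t^p(\xi^2-h^2+2t\xi)}{(t+\nu)^2}.
\end{equation}
Using $D'=2BB'+\zeta'$, one finds for any function $A(t)$
\begin{equation}
t^pC+\Big(\frac{\rho B+A}{D}\Big)'=\frac{\rho'B+A'}{D}+\frac{BB'(S-2A)-A\zeta'}{D^2}\equiv R.
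\label{id}
\end{equation}

Let $t_0=\max(h-w,0)$. If $t_0>0$, the factor $\xi^2-h^2+2t\xi$ has a single zero $t_*$ in $(0,t_0)$. If $t_0=0$, put $t_*=0$. We choose the continuous function
\begin{equation}
2A=\begin{cases}0,&t\le t_*,\\ S(t),&t_*\le t\le t_0,\\ S_0\equiv S(t_0),&t\ge t_0.\end{cases}
\end{equation}
The boundary terms vanish, so $\int t^pC\,dt=\int R\,dt$.

For $t<t_0$ we have $\sqrt3h/2\le\xi<h$. We also have $\rho'>0$ there, because $t_0<\nu$. Appendix \ref{sums} shows that in this range
\begin{equation}
T\sum_\omega\frac BD\ge0,\qquad T\sum_\omega\Big(\frac BD-\frac{2\zeta B}{D^2}\Big)\ge0.
\label{two}
\end{equation}

\emph{First interval, $t<t_*$.} Here $R=\rho'(B/D-\chi\zeta B/D^2)$, where $\chi\ge0$ is the ratio of $\zeta'/\zeta=1/t-2\xi/(h^2-\xi^2)$ to $\rho'/\rho$. Since $h^2-\xi^2\le\xi^2$,
\begin{equation}
\frac{\zeta'}\zeta\le\frac1t-\frac2\xi\le\frac{2p}t-\frac2{t+\nu}=\frac{2\rho'}\rho .
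\end{equation}
Thus $\chi\le2$, and Eq.~(\ref{two}) gives $T\sum_\omega R\ge0$.

\emph{Second interval, $t_*<t<t_0$.} The factor $\xi^2-h^2+2t\xi=3t^2+4wt-(h^2-w^2)$ is positive. Its logarithmic derivative is at least $(6t+4w)/(3t^2+4wt)\ge2/(t+\nu)$. Hence $A'\ge0$ and $-A\zeta'\ge0$. It follows that $R\ge\rho'B/D$, and again $T\sum_\omega R\ge0$.

\emph{Third interval, $t>t_0$.} Now $B>0$, $\zeta\le0$, $\zeta'\le0$ and $D\le D_0\equiv B^2+c^2$. Because $t\rho$ increases, both $S$ and $-(\rho\zeta)'/B'$ are at least
\begin{equation}
\frac{8\gamma t\rho\xi}{B'}=\frac{2\gamma t^{p+1}\xi}{(t+\nu)^2}.
\end{equation}
This function is increasing and equals $S_0$ at $t_0$. Therefore
\begin{equation}
R\ge\frac{\rho'B}D+\frac{BB'(S-S_0)}{DD_0}
=\frac{\rho'B}{D_0}+\frac{B[-(\rho\zeta)'-B'S_0]}{DD_0}\ge\frac{\rho'B}{D_0}.
\end{equation}

The sum of $B/D_0$ over frequencies follows from Eq.~(\ref{pf}) with $d=0$ and $e$ replaced by $\epsilon=(\xi^2+s^2+x)^{1/2}$. The three intervals together give
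\begin{align}
T\sum_\omega\int_0^\infty t^pC\,dt&\ge\frac12\int_{t_0}^\infty\rho'\,\frac{\psi(\epsilon)}\epsilon\,dt,\label{key}\\
\psi(\epsilon)&=\frac12\Big(\tanh\frac{\epsilon+h}{2T}+\tanh\frac{\epsilon-h}{2T}\Big).
\end{align}

It remains to show that the right side of Eq.~(\ref{key}) is positive for $p=1/2$, $x+w^2<2h^2$ and $T\le0.675h$. Writing $t=\nu\tan^2(\phi/2)$, we have $\rho=\rho_m\sin\phi$ with $\rho_m=1/(4\sqrt\nu)$. Thus $\rho'$ is positive for $t<\nu$ and negative for $t>\nu$. Note that $\epsilon^2=t^2+2\nu t+w^2+x$, and define $\epsilon_*=\min[2\nu,\epsilon(\nu)]$.

The ratio $\epsilon/(t+\nu)$ is monotonic and tends to 1. For $t\ge\nu$ this implies $\epsilon\ge\epsilon_*(t+\nu)/2\nu$. Since $\psi\le1$, the negative part obeys
\begin{equation}
\int_\nu^\infty|\rho'|\frac\psi\epsilon\,dt\le\frac{\rho_m}{\epsilon_*}\int_{\pi/2}^\pi|\cos\phi|(1+\cos\phi)\,d\phi=\frac{\rho_m}{\epsilon_*}\Big(1-\frac\pi4\Big).
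\end{equation}

For $t_0\le t\le\nu$ we have $\epsilon\ge h$. We also have $\epsilon_*\ge2w$ and $\epsilon(\nu)^2-4\nu^2\le x<5h^2/4$. Together these give
\begin{equation}
\epsilon_*^2\ge\max(3h^2,\ \epsilon^2-5h^2/4).
\end{equation}
We claim that $\psi(\epsilon)\ge0.68\,\epsilon/\epsilon_*$ on this interval.

For $\epsilon\ge h$, the function $\psi$ is increasing and concave in $\epsilon$, and decreasing in $T$. So we may set $T=0.675h$. Let $\epsilon_1=\sqrt{17}h/2$. On $[h,\epsilon_1]$ it suffices to compare $\psi$ with the straight line $0.68\,\epsilon/(\sqrt3h)$ at the two ends, where
\begin{equation}
\psi(h)>0.450>0.393,\qquad\psi(\epsilon_1)>0.817>0.810 .
\end{equation}
Beyond $\epsilon_1$, the function $0.68\,\epsilon/(\epsilon^2-5h^2/4)^{1/2}$ decreases while $\psi$ increases. This proves the claim.

Finally, $t_0/\nu\le2/\sqrt3-1$ implies $\rho(t_0)/\rho_m\le(2\sqrt3-3)^{1/2}<0.6813$. Hence
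\begin{equation}
\int_{t_0}^\infty\rho'\frac\psi\epsilon\,dt\ge\frac{\rho_m}{\epsilon_*}\Big[0.68\times0.3187-\Big(1-\frac\pi4\Big)\Big]>0.002\,\frac{\rho_m}{\epsilon_*},
\label{pos}
\end{equation}
which completes the proof of Eq.~(\ref{convex}).

The bound in Eq.~(\ref{pos}) does not depend on $T$. In case (i) and for $h=0$, the frequency sum becomes a positive integral as $T\to0$. Therefore $\Omega$ is strictly convex in $x$ at $T=0$ as well.

\section{Superfluid density}
\label{stiff}

Let the pairing field be $\Delta e^{i\bq\cdot\mathbf r}$ with $\Delta>0$. The mean field superfluid density is $n_s^i=2\,\partial^2\Omega/\partial q_i^2$ at $\bq=0$. The traces in Appendix \ref{traces} give
\begin{equation}
n_s^z=8x\sum_Kk_z^2\Big(C+\frac{8h^2s^2}{D^2}\Big),\qquad n_s^x=n_s^y=x\sum_K\frac{N}{D^2}.
\label{ns}
\end{equation}
With $u=k_\perp^2$, the numerator $N$ has the two equivalent forms
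\begin{align}
N&=2\lambda^2(B-4u\xi)^2+4u(D-c^2)+(2\lambda^2-4u)c^2\label{N1}\\
&=(4u-2\lambda^2)(B^2-c^2)+4\lambda^2\big[(B-2u\xi)^2+4u^2h^2\big].\label{N2}
\end{align}
We show that all three components are positive when $\lambda>0$ and
\begin{equation}
\mu\le-w_*,\qquad w_*\equiv\max\Big(\frac{\sqrt3}2h,\ h-\frac{\lambda^2}2\Big).
\label{region}
\end{equation}
For $h=0$ the integrands are positive, so we assume $h>0$.

For $n_s^z$ we use Eq.~(\ref{key}) with $p=3/2$. In this case $\rho'>0$ for all $t$, so $n_s^z>0$.

For the in-plane components, Eq.~(\ref{D}) gives $D\ge c^2$. By Eq.~(\ref{N1}), the region $u\le\lambda^2/2$ makes a strictly positive contribution.

For $u>\lambda^2/2$, Eq.~(\ref{region}) implies $y\equiv\xi^2-h^2>0$. By Eq.~(\ref{N2}), it suffices to treat $(4u-2\lambda^2)H$ with $H=(B^2-c^2)/D^2$. Along a ray $\zeta=-4s^2y$, $B'=y'+\gamma$ and $B\ge y+s^2$. Therefore
\begin{equation}
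B'H+\Big(\frac BD\Big)'=\frac{B'\zeta-B\zeta'}{D^2}\ge\frac{4(\gamma y^2+s^4y')}{D^2}\ge0 .
\end{equation}
The weight $\tilde\rho=\sqrt t\,(4u-2\lambda^2)/B'$ vanishes at $u=\lambda^2/2$ and increases with $t$. Integration by parts over $u>\lambda^2/2$ then yields
\begin{equation}
\int\sqrt t\,(4u-2\lambda^2)H\,dt\ge\int\tilde\rho\,'\frac BD\,dt\ge0 .
\end{equation}
Thus $n_s^x=n_s^y>0$. All these lower bounds remain positive as $T\to0$.

\section{Results at fixed density and discussions}
\label{res}

To apply these results at fixed $n$, we show that the gas must be dense whenever Eq.~(\ref{region}) fails. For any $x\ge0$, $T\ge0$ and $\lambda>0$,
\begin{equation}
\mu\ge-w_*\quad\Longrightarrow\quad k_F>\lambda/4 .
\label{dense}
\end{equation}
Since $n$ increases with $\mu$ at fixed $x$, we may put $w=-\mu=w_*$. The estimates below are independent of $T$ and so extend to $T=0$.

Let $E_0^2=\xi^2+x$, so that $V=\omega^2+E_0^2-\eta^2$. If $E_0>\eta$, then $V>0$ and $V/D\le V/(V^2+4\omega^2\eta^2)$. The frequency sum of the right side is $\psi(E_0)/2E_0\le1/2E_0$, with $h$ replaced by $\eta$ in $\psi$.

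If $E_0\le\eta$, then either $V\le0$ or $0<V\le\omega^2$. In the second case $D/V\ge V+4\eta^2\ge\omega^2+4E_0^2$. The sum $T\sum_\omega V/D$ is then at most $1/4E_0$.

Eq.~(\ref{nk}) therefore gives
\begin{equation}
2n_\bk\ge1-\frac\xi{E_0}+\Theta(\eta-E_0),\qquad
1-\frac\xi{E_0}\ge\frac x{2E_0^2}\ge\frac{x}{2(k^2+\sqrt{w^2+x})^2}.
\end{equation}
Let $4\pi\mathcal V(x)/3$ be the volume of the region $E_0\le\eta$. Summing over $\bk$, we obtain
\begin{equation}
4k_F^3\ge\mathcal V(x)+\frac{3\pi x}{8(w^2+x)^{1/4}} .
\end{equation}

In the variables $(t,k_z)$, the measure is $d^3k=\pi\,dt\,dk_z$ on the convex domain $t\ge k_z^2$. The region $E_0\le\eta$ is the set $Q\le-x$, where
\begin{equation}
Q=(t+w)^2-h^2-\lambda^2(t-k_z^2)
\end{equation}
is a convex function. At $k_z=0$ and $t=t_1\equiv\max(\lambda^2/2-w,0)$ it takes the value $-x_1$, with $x_1=h^2-w^2+t_1^2$.

Shrinking the set $Q\le0$ toward this point by a factor $1-z$ produces a subset of $Q\le-zx_1$. For $x=zx_1$ with $0\le z\le1$, it follows that
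\begin{equation}
4k_F^3\ge\mathcal V(0)(1-z)^2+\Gamma z,\qquad\Gamma=\frac{3\pi x_1}{8(w^2+x_1)^{1/4}}.
\label{z}
\end{equation}
For $x>x_1$ we have $4k_F^3\ge\Gamma$.

Suppose first that $w=\sqrt3h/2$. Then $x_1=w^2/3+t_1^2\ge\max(w^2/3,\lambda^4/16)$, which gives $\Gamma\ge3\pi\lambda^3/(64\sqrt2)>0.104\lambda^3$. Moreover, $\mathcal V(0)$ is the angular average of $t_+^{3/2}$, where $t_+(\gamma)$ is the larger root of $(t+w)^2-h^2-\gamma t$. This root is non-negative and convex in $\gamma$, and $\gamma$ averages to $2\lambda^2/3$. At $\gamma=2\lambda^2/3$ and $t=\lambda^2/6$ the quadratic equals $-(3t-w)^2/3\le0$. Jensen's inequality then gives $\mathcal V(0)\ge(\lambda^2/6)^{3/2}>0.068\lambda^3$.

Suppose instead that $w=h-\lambda^2/2>\sqrt3h/2$. Then $h>3\lambda^2$, $t_1=0$ and $x_1\ge\lambda^2h/2$, so $\Gamma>\lambda^3$. The region $Q\le0$ contains the ball $k^2\le\lambda^2/2$. Both previous bounds thus hold again.

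Minimizing Eq.~(\ref{z}) over $z$ gives
\begin{equation}
4k_F^3\ge\Big(0.104-\frac{0.104^2}{0.272}\Big)\lambda^3>\frac{\lambda^3}{16},
\end{equation}
which proves Eq.~(\ref{dense}).

We can now state the main result. \emph{Let $\lambda\ge2v_F$. For every $1/a$, every $|P|<1$ and every $T\ge0$ the following statements hold.}
\begin{enumerate}
\item[(a)] \emph{Eq.~(\ref{sol}) has a solution, and all solutions have the same gap. This gap is the unique global minimizer of $\Omega$ at the corresponding $\mu$ and $h$.}
\item[(b)] \emph{Every mixture of distinct uniform phases with the same mean densities has a strictly higher free energy.}
\item[(c)] \emph{The number susceptibility matrix is positive definite for $T>0$. Whenever $\Delta>0$, all components of the mean field superfluid density are positive.}
\item[(d)] \emph{At $T=0$ the gap is nonzero.}
\end{enumerate}

The hypothesis means $k_F\le\lambda/4$. By Eq.~(\ref{dense}), every solution satisfies Eq.~(\ref{region}). Thus $\Omega$ is strictly convex on the whole half line $x\ge0$, and the solution is its unique minimizer.

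Each solution is then a saddle point of $\mathcal F=\Omega+\mu n+hPn$, being a minimum in $x$ and a maximum in $(\mu,h)$. The gap of one saddle point and the chemical potentials of another form a saddle point again. Hence all solutions share the same $x$.

For existence, note that $\Omega$ grows as $x^{5/4}$ at large $x$, so $\Omega_*=\min_x\Omega$ is attained. This concave function of $(\mu,h)$ is bounded above by its value for the free gas, and hence by $-\mathrm{const}\times\max(\mu+|h|,0)^{5/2}$. Since both spin densities are positive, $\Omega_*+\mu n+hPn$ has a maximum.

By Danskin's theorem \cite{Danskin}, $(n,Pn)$ is at that point a convex combination of the densities of the minimizers of $\Omega$. At least one minimizer has density at most $n$. Eq.~(\ref{dense}) then forces Eq.~(\ref{region}). The minimizer is therefore unique and solves Eq.~(\ref{sol}). This proves (a).

For (b), let $(\mu,h,x)$ be the solution. A phase with squared gap $x_j$ and densities $(n_j,P_jn_j)$ has a free energy equal to the maximum of its own $\mathcal F$ over the chemical potentials. This is at least $\Omega(x_j,\mu,h)+\mu n_j+hP_jn_j$. The average over the mixture is at least the free energy of the solution. Equality requires that every phase has $x_j=x$ and the densities of the solution.

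For (c), the susceptibility matrix of the paired state is $-\Omega_{ij}+\Omega_{ix}\Omega_{jx}/\Omega_{xx}$ with $i,j\in\{\mu,h\}$ \cite{Chen}. It is positive definite because $\Omega_{xx}>0$. In the normal state the second term is absent. The superfluid density was treated in section \ref{stiff}.

Statement (d) is the Cooper instability of a helicity band. At $x=T=0$, Eq.~(\ref{pf}) shows that $T\sum_\omega B/D$ diverges as $s^2/(4\eta^2E_-)$ at the Fermi surface. Thus $\Omega_x=-\infty$, and $x=0$ is not a solution.

The convexity condition is close to optimal. For $\lambda=x=0$ and $T\to0$, Eq.~(\ref{key}) becomes an equality with $\psi=1$ and $\epsilon=\xi$. At $\mu=-3h/4$ it gives
\begin{equation}
\Omega_{xx}\propto\int_{\pi/3}^\pi\cos\phi\,(1+\cos\phi)\,d\phi=\frac\pi3-\frac{5\sqrt3}8<0 .
\end{equation}
This is the known instability near the tricritical point on the BEC side \cite{SR,Parish}. It persists for small $\lambda$ and $T$, since a limit of convex functions is convex. The best constant in Eq.~(\ref{convex}) thus lies between $0.75$ and $0.867$.

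The threshold $2v_F$ is sufficient, but we do not claim that it is optimal. The numerical work \cite{IS,YG,Liao,WH} indicates that weaker SOC is enough at the scattering lengths studied there. For weaker SOC, Eq.~(\ref{region}) still certifies the stability of any solution that satisfies it.

Two extensions are immediate. In the local density approximation, $\mu$ is largest at the center of a trap. If $\lambda\ge2v_F$ there, no first order interface appears anywhere in the cloud. Also, section \ref{curv} used only that $s^2/k^2$ is constant along rays. Eq.~(\ref{convex}) therefore holds for any SOC that is linear in $\bk$ and transverse to the Zeeman field, including the Raman type.

\section{Conclusion}
\label{con}

We have shown that Rashba SOC with $\lambda\ge2v_F$ removes phase separation from the polarized Fermi gas for all interactions, polarizations and temperatures. The ground state is then paired for every $|P|<1$, and the paired state is stable against long wavelength phase twists. The stabilization inferred numerically in \cite{WH} thus extends to the entire crossover above one explicit coupling. The reason is that a double well requires $\mu>-\sqrt3|h|/2$, and strong SOC makes such a chemical potential incompatible with a low density.

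These results concern the mean field and $G_0G$ equations, not the exact many-body problem. They do not exclude LOFF states with a finite wave vector. They also do not address the mass of the non-condensed pairs, which sets $T_c$ and gives a further condition in the $G_0G$ theory \cite{Chen}.

\appendix
\section{Two frequency sums}
\label{sums}

We prove Eq.~(\ref{two}) for $\sqrt3h/2\le\xi\le h$, where $d^2\ge0$. Put $\tau_\alpha=\tanh(E_\alpha/2T)$. By Eq.~(\ref{pf}),
\begin{equation}
T\sum_\omega\frac BD=\frac1{4e}\sum_\alpha\frac{e_\alpha\tau_\alpha}{E_\alpha}.
\end{equation}
The summand is an odd increasing function of $e_\alpha$, and $e_+\ge|e_-|$. The first inequality follows.

For the second inequality we may assume $d>0$. Applying $1+2d^2\partial/\partial(d^2)$ at fixed $e$ to the last identity in Eq.~(\ref{pf}) gives
\begin{equation}
\frac BD-\frac{2\zeta B}{D^2}=\frac1{2e}\sum_\alpha e_\alpha\Big[\frac1{\omega^2+E_\alpha^2}-\frac{2d^2}{(\omega^2+E_\alpha^2)^2}\Big]+2d^2C .
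\label{A2}
\end{equation}
We have $T\sum_\omega(\omega^2+E_\alpha^2)^{-2}\le\tau_\alpha/4E_\alpha^3$. The frequency sum of the square bracket therefore lies between $\tau_\alpha e_\alpha^2/2E_\alpha^3$ and $\tau_\alpha/2E_\alpha$.

If $e^2\ge2h^2$, then $e_\pm>0$ and $C\ge0$, and we are done. Otherwise we use $\tau_+\ge\tau_-$ and
\begin{equation}
T\sum_\omega C\ge-T\sum_\omega\frac1D\ge-\frac{\tau_-}{2E_-E_+^2}.
\end{equation}
The frequency sum of Eq.~(\ref{A2}) is then at least $\tau_-W/4e$, where
\begin{equation}
W=\frac{e_+^3}{E_+^3}-\frac{\max(h-e,0)}{E_-}-\frac{4ed^2}{E_-E_+^2}.
\end{equation}
The definition of $e$ gives $e\ge\xi$ and $s^2\le h^2(e^2/\xi^2-1)$. Hence $d^2\le e^2/3-h^2/4$.

For $h\le e\le\sqrt2h$ we have $d^2\le5h^2/12$ and $e_+\ge2h$, which imply $dE_+\le he_+$. Then $e_+^3\ge4ehe_+\ge4edE_+$. Since $E_-\ge d$, this shows $W\ge0$.

For $\sqrt3h/2\le e\le h$ we have $d^2\le h^2/12$ and $E_-<h/3$. We use $e_+^3/E_+^3\ge1-3d^2/2E_+^2$ and $(h-e)/E_-\le1-d^2/2E_-^2$, together with $E_+^2=E_-^2+4eh$. These give
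\begin{equation}
W\ge\frac{d^2\,[4e(h-2E_-)-2E_-^2]}{2E_-^2E_+^2}>0 .
\end{equation}

\section{Traces for the superfluid density}
\label{traces}

Let $M_{1,2}(\bk)=\xi+\lambda(k_x\sigma_x+k_y\sigma_y)\mp(h\sigma_z+i\omega)$. The $\bq$ dependent part of $\Omega$ is $-\frac12\sum_Kf(\bk+\bq/2,\bk-\bq/2)$, where
\begin{equation}
f(\bk_1,\bk_2)=\ln\det[1+xM_2^{-1}(\bk_2)M_1^{-1}(\bk_1)].
\end{equation}
By axial and reflection symmetry, there is no term linear in $\bq$, and the Hessian is diagonal with equal $x$ and $y$ entries.

Write $\partial_{q_i}^2=\frac14(\partial_{1i}+\partial_{2i})^2-\partial_{1i}\partial_{2i}$. The first term is a total derivative and integrates to zero. The second gives
\begin{equation}
n_s^i=x\sum_K\Tr[v_i\tilde L^{-1}v_iL^{-1}],
\end{equation}
with $v_i=\partial M_1/\partial k_i$, $L=M_1M_2+x$ and $\tilde L=M_2M_1+x$.

Choose spin axes with $\sigma_1$ along $\bk_\perp$ and $\sigma_3=\sigma_z$. Then
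\begin{equation}
L=B+2\xi s\,\sigma_1-2ihs\,\sigma_2-ic\,\sigma_3,\qquad\det L=D,
\end{equation}
and $\tilde L$ has the opposite sign of the $\sigma_2$ term. With $[X,Y]_*=\frac12D^2\,\Tr[X\tilde L^{-1}YL^{-1}]$, we find
\begin{align}
[1,1]_*&=B^2+4s^2(\xi^2+h^2)-c^2,&[\sigma_1,\sigma_1]_*&=B^2-\zeta+c^2,\nonumber\\
[1,\sigma_1]_*+[\sigma_1,1]_*&=-8B\xi s,&[\sigma_2,\sigma_2]_*&=D .
\end{align}
Since $v_z=2k_z$, the first of these gives $n_s^z$ in Eq.~(\ref{ns}). The sum over $i=x,y$ is equivalent to a sum over the two vertices $2k_\perp+\lambda\sigma_1$ and $\lambda\sigma_2$. It gives
\begin{equation}
N=4u[B^2+4s^2(\xi^2+h^2)-c^2]+2\lambda^2(B^2+c^2)-16s^2\xi B .
\end{equation}
Eqs.~(\ref{N1}) and (\ref{N2}) follow on using $s^2=\lambda^2u$.

\end{document}
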